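# Entropy stability of standard discontinuous Galerkin formulations without flux differencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy inequalities for the standard discontinuous Galerkin (DG) method have been available for scalar equations and symmetric systems under exact integration. For general systems, they have required a different method, based on entropy variables, flux differencing, correction terms, or limiters. In this work, we show that the standard volume term suffices when the volume and surface quadratures have degrees $2N$ and $2N+1$. The results hold for every system with a strictly convex entropy, every degree $N\ge1$, and unstructured hybrid meshes in any dimension.

We prove that the unmodified method dissipates a modified entropy if the oscillation of the numerical solution is small and enough faces are noncharacteristic. For solutions of any amplitude, a linear interface penalty with a mesh-independent coefficient gives entropy stability and retains order $N+1/2$. Both statements extend to explicit Runge–Kutta methods of order $2N+1$ under a CFL condition $\tau\lesssim h$, without relaxation or limiting. The main tool is a discrete Gagliardo–Nirenberg inequality, which bounds the total aliasing error by jumps across faces. We also obtain convergence to measure-valued solutions, and strong compactness for multidimensional scalar laws.

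## 1 Introduction

The standard DG method of Cockburn, Hou and Shu [1] approximates the conservative variables by polynomials of degree $N$, with volume and surface quadratures of degrees $2N$ and $2N+1$. Under exact integration, it dissipates the square entropy for scalar laws [2] and symmetric systems [3]. Error estimates are available near smooth solutions [4]. To our knowledge, no nonlinear stability estimate which allows shocks is known for general systems, such as the compressible Euler equations.

Entropy stability has instead been obtained by changing the method. One can approximate the entropy variables and integrate exactly [5]. One can also replace the volume term by flux differencing, which combines summation-by-parts operators with entropy conservative two-point fluxes [6, 7, 8]. The skew-symmetric formulation of Chan [9], which is our starting point, does this on hybrid meshes under very weak conditions on quadrature. Other schemes add solution-dependent corrections [10, 11, 12]. Fully discrete inequalities for explicit methods have been enforced by relaxation [13] or limiting [14, 15].

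These spatial discretizations remove or dominate the entropy residual on each element separately. Jump dissipation cannot do so, because the residual is generally nonzero even when the solution is a single polynomial on a patch of elements. This work shows that the comparison which fails on each element holds after summation. We obtain the following results.

1. A fixed penalty on the derivative jumps of the projected entropy variables makes the standard method entropy stable at any amplitude (Theorem 1) and retains order $N+1/2$ (Theorem 2). The volume quadrature degree $2N$ cannot be lowered (Proposition 1).
2. For small oscillations on noncharacteristic meshes, no penalty is needed. The usual interface flux dissipates a modified entropy and controls the jumps of all derivatives (Theorem 3). Weak shocks are allowed.
3. Both inequalities hold for explicit Runge–Kutta schemes (Theorem 4). The semi-discrete estimates also identify the limit as $h\to0$ (Theorem 5).

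Several ingredients have precedents. The order of the entropy residual for smooth solutions was found in [11]. Gagliardo–Nirenberg inequalities were used to control entropy production under hyperviscosity in [16], and viscosity was used to restore the entropy condition for the Lax–Wendroff scheme in [17]. Penalties on derivative jumps go back to [18, 19]. Our modified entropy follows the hypocoercivity constructions of [20, 21]. Stability results for linear problems which relate the Runge–Kutta order to the polynomial degree appear in [22].

It should be stressed that we do not prove positivity or maximum norm bounds. As for flux differencing schemes, the numerical solution is assumed to be admissible. The smallness required in Theorem 3 is likewise a hypothesis on the numerical solution, and is not derived from discontinuous initial data.

The paper is organized as follows. Sections 2 and 3 introduce the equations and the scheme, and Section 4 proves the discrete Gagliardo–Nirenberg inequality. Sections 5 and 6 treat the penalized and unmodified methods. Section 7 treats time-stepping, and Section 8 studies mesh refinement.

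## 2 Entropy pairs for systems of conservation laws

We consider
$$
\partial_t u+\nabla\cdot f(u)=0,\qquad f=(f_1,\dots,f_d),\tag{1}
$$
on $\Omega=\mathbb R^d/\mathbb Z^d$, where $f$ is smooth on an open convex set $\mathcal U\subset\mathbb R^n$. A smooth pair $(\eta,q)$ is an entropy pair if $\eta'f_i'=q_i'$. Its entropy variables and potentials are $v=\nabla\eta$ and $\psi_i=v\cdot f_i-q_i$. For any smooth field $u$,
$$
\nabla\cdot\psi(u)=f(u)\cdot\nabla v(u).\tag{2}
$$

We fix an entropy $U$ with $U''>0$. Unless stated otherwise, $v$ and $\psi$ belong to $U$. We also fix an arbitrary compact convex set $\mathcal K\subset\mathcal U$.

## 3 Approximation spaces and the DG formulation

Let $N\ge1$ and $m=N+1$.

**Assumption 1.** *The mesh is a face-to-face partition of $\Omega$ into convex polytopes $K$, and $\sigma>0$ is fixed.*

1. *Each element has diameter at most $h$ and contains a ball of radius $\sigma h$. Each face $F$ contains a $(d-1)$-dimensional ball of radius $\sigma h$.*
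2. *The volume rule $Q_K$ has nodes in $K$, positive weights, and degree of exactness at least $2N$.*
3. *The face rule $Q_F$ has nodes in $F$, positive weights, and degree of exactness at least $2N+1$.*

Exact integration is also allowed. Let $V_h$ be the space of $\mathbb R^n$-valued piecewise polynomials of total degree $N$. We write
$$
Q_{\partial K}=\sum_{F\subset\partial K}Q_F,\qquad \langle g,z\rangle=\sum_KQ_K(g\cdot z),\qquad S(u_h)=\sum_KQ_K(U(u_h)).
$$
On $V_h$, the form $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. Let $\Pi$ be the projection onto $V_h$ which it defines.

Let $\nu$ denote a unit normal and $[\cdot]$ a jump. Define
$$
s_F(y,z)=\sum_{k=0}^N h^{2k}\int_F[\partial_\nu^ky]\cdot[\partial_\nu^kz],\qquad D_F(z)=s_F(z,z),\qquad J_F(z)=\int_F|[z]|^2 .
$$
The sums over all faces are $s$, $D$ and $J$. We also set $J_K=\sum_{F\subset\partial K}J_F$.

The numerical flux $f^*(a,b,\nu)$ is locally Lipschitz in $(a,b)$, uniformly in $\nu$. It satisfies $f^*(a,a,\nu)=f_\nu(a):=f(a)\cdot\nu$ and $f^*(b,a,-\nu)=-f^*(a,b,\nu)$. The scheme seeks $u_h(t)\in V_h$ such that, for all $z\in V_h$,
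$$
\langle\partial_tu_h,z\rangle=\sum_K\Big(Q_K(f(u_h)\cdot\nabla z)-Q_{\partial K}(f^*\cdot z)\Big)-\alpha\,s(w_h,z),\qquad w_h=\Pi v(u_h).\tag{3}
$$
Here $f^*$ is evaluated at the interior trace, the exterior trace and the outward normal.

For $\alpha=0$, (3) is the standard DG method. It is locally conservative for every $\alpha\ge0$. In contrast to [8, 9], $w_h$ is never converted back to conservative variables, so it need not be admissible.

We extend functions and meshes periodically to $\mathbb R^d$, and fix points $x_K\in K$ and $x_F\in F$. The maximum norm on $K$ is $\|\cdot\|_K$. Constants $c,C$ and those implied by $\lesssim$ may depend on $N,d,\sigma,\mathcal K$ and the fixed functions involved. They never depend on $h$, or on the parameters $\delta,\ell$ introduced below.

Besides inverse inequalities, we use three elementary facts. By Taylor expansion,
$$
h^k\|\nabla^k(g-\Pi g)\|_K\lesssim h^m\|\nabla^mg\|_K,\qquad 0\le k\le m.\tag{4}
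$$
The defect in the divergence theorem, $E_K(G)=Q_K(\nabla\cdot G)-Q_{\partial K}(G\cdot\nu)$, vanishes for polynomials of degree $2N+1$. Hence
$$
|E_K(G)|\lesssim h^{d-1}\,h^{2m}\|\nabla^{2m}G\|_K.\tag{5}
$$
Finally, let $z^\pm$ be the polynomials which represent $z\in V_h$ on the two sides of $F$. A polynomial of degree $N$ is determined by its normal derivatives of order at most $N$ on $F$. By equivalence of norms, for each fixed $L\ge1$,
$$
\sup_{|x-x_F|\le Lh}|z^+-z^-|^2\ \approx\ h^{1-d}D_F(z).\tag{6}
$$

## 4 A discrete Gagliardo–Nirenberg inequality

Let $0<\delta\lesssim1$ and $h\le\ell\le\infty$. We say that $z\in V_h$ has *oscillation at most $\delta$ at scale $\ell$* if $|z(x)-z(y)|\le\delta$ whenever $|x-y|\le\ell$. Its oscillation at scale $C\ell$ is then $\lesssim\delta$. Define
$$
a_K=\max_{1\le k\le N}\Big(\frac{h^k\|\nabla^kz\|_K}{\delta}\Big)^{1/k},\qquad b_K=h^{d-1}\delta^2a_K^{2m},\qquad B(z)=\sum_Kb_K,
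$$
and
$$
\varrho=\delta^2h^{2m-1}\ell^{-2m}.
$$
Inverse inequalities give $a_K\lesssim1$. Note that $\varrho=0$ when $\ell=\infty$.

The number $a_K$ plays the role of the mesh size in truncation error estimates. The quantity $b_K$ will bound the entropy residual on $K$.

**Lemma 1.** *If $z\in V_h$ has oscillation at most $\delta$ at scale $\ell$, then*
$$
B(z)\le C\big(D(z)+\varrho\big).\tag{7}
$$
*If $\ell<\infty$ and $\varphi\ge0$ is Lipschitz, then with the same constant,*
$$
\sum_K\varphi(x_K)b_K\le C\sum_F\varphi(x_F)D_F+C\|\varphi\|_\infty\varrho+C\ell\|\nabla\varphi\|_\infty(B+D).\tag{8}
$$

*Proof.* Let $z_K$ be the polynomial which represents $z$ on $K$. Let $e_K$ be the supremum of $|z-z_K|$ over the points within distance $h$ of $K$.

Any element meeting this neighborhood is joined to $K$ by a bounded number of face-adjacent elements, namely those crossed by a generic segment. Telescoping along this chain and using (6) gives
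$$
e_K^2\lesssim h^{1-d}\sum_{|x_F-x_K|\le Ch}D_F .\tag{9}
$$
Moreover $e_K\lesssim\delta$, since on this neighborhood both $z$ and $z_K$ are within $C\delta$ of the mean of $z$ on $K$.

Let $\tilde z$ be the convolution of $z$ with a mollifier of radius $h$ which reproduces polynomials of degree $N$. On $K$, the function $\tilde z-z_K$ is the mollification of $z-z_K$. Therefore
$$
h^k\|\nabla^k(\tilde z-z_K)\|_K\lesssim e_K,\qquad 0\le k\le m.
$$
Since $\nabla^mz_K=0$, this implies
$$
h^{2m-1}\int_K|\nabla^m\tilde z|^2\lesssim h^{d-1}e_K^2.\tag{10}
$$
For $1\le k\le N$, set $p=2m/k>2$. An inverse inequality and $e_K^p\lesssim\delta^{p-2}e_K^2$ give
$$
h^{d-1}\delta^{2-p}\big(h^k\|\nabla^kz\|_K\big)^p\lesssim h^{2m-1}\delta^{2-p}\int_K|\nabla^k\tilde z|^p+h^{d-1}e_K^2.\tag{11}
$$
The maximum over $k$ of the left side is $b_K$.

Suppose $\ell<\infty$, and let $\mathcal B$ be the ball of radius $2\ell$ about a point $x$. The Gagliardo–Nirenberg inequality [23] states that
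$$
\int_{\mathcal B}|\nabla^kg|^p\lesssim\|g\|_{L^\infty(\mathcal B)}^{p-2}\int_{\mathcal B}|\nabla^mg|^2+\|g\|_{L^\infty(\mathcal B)}^p\,\ell^{d-2m}.
$$
Apply it to $g=\tilde z-\tilde z(x)$, which is bounded by $C\delta$ on $\mathcal B$. With (9)–(11), we obtain
$$
\sum_{|x_K-x|\le\ell}b_K\lesssim\sum_{|x_F-x|\le C\ell}D_F+\varrho\,\ell^d .
$$
Multiplying by $\ell^{-d}\varphi(x)$ and integrating over $\Omega$ gives (8). Taking $\varphi=1$ gives (7), and the case $\ell=\infty$ follows by letting $\ell\to\infty$. ∎

We also need bounds for nonlinear functions of $u_h$. For a face $F$ between $K^-$ and $K^+$, let $b_F=b_{K^-}+b_{K^+}$. Let $\bar u_F$ be the mean over $F$ of the average of the two traces. Quantities written without an argument refer to $u_h$.

**Lemma 2.** *Let $u_h\in V_h$ have values in $\mathcal K$ and oscillation at most $\delta$ at scale $h$. For smooth $G$ and each fixed $k$,*
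$$
h^k\|\nabla^kG(u_h)\|_K\lesssim\delta^{\lceil k/N\rceil}a_K^k,\tag{12}
$$
$$
h^k\|\nabla^k(G(u_h)-\Pi G(u_h))\|_K\lesssim\delta^2a_K^{\max(k,m)},\tag{13}
$$
$$
h^k\big\|[\nabla^k\Pi G(u_h)]-G'(\bar u_F)[\nabla^ku_h]\big\|_{L^2(F)}\lesssim\delta\,(D_F+b_F)^{1/2}.\tag{14}
$$

*Proof.* By the chain rule, $h^k\nabla^kG(u_h)$ is a sum of terms
$$
G^{(p)}(u_h)\prod_{i=1}^ph^{k_i}\nabla^{k_i}u_h,\qquad \sum_i k_i=k.
$$
A nonzero term has every $k_i\le N$, so $p\ge k/N$. Each factor is at most $\delta a_K^{k_i}$, which proves (12). Estimate (13) follows from (4) and (12), since $\lceil m/N\rceil=2$ and $\nabla^k\Pi G(u_h)=0$ for $k\ge m$.

For (14), apply the same expansion to $G(u)-G'(\bar u_F)u$, whose first derivative is $O(\delta)$ between the two traces. In the jump of a term with $p\ge1$, one factor is replaced by its jump and at least one remaining factor is $O(\delta)$. For $k=0$, use the mean value theorem. By (6), this proves (14) without $\Pi$. By (13), inserting $\Pi$ costs $C\delta b_F^{1/2}$. ∎

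## 5 Entropy stability under a linear interface penalty

### 5.1 The entropy balance on a single element

For any entropy pair $(\eta,q)$, define a numerical entropy flux and an interface dissipation by
$$
q^*=\tfrac12(v(a)+v(b))\cdot f^*-\tfrac12(\psi_\nu(a)+\psi_\nu(b)),
$$
$$
\Theta=(v(a)-v(b))\cdot f^*-(\psi_\nu(a)-\psi_\nu(b)).
$$
The flux $q^*$ is conservative and consistent with $q$, and $\Theta$ has the same value on both sides of a face. By (2) and the consistency of $f^*$, we have $|\Theta|\lesssim|a-b|^2$ on $\mathcal K$.

**Lemma 3.** *Let $u_h$ solve (3) and satisfy the hypotheses of Lemma 2. For any entropy pair, not necessarily convex,*
$$
\frac{d}{dt}Q_K(\eta(u_h))+Q_{\partial K}\big(q^*+\tfrac12\Theta\big)+\alpha\,s\big(w_h,1_K\Pi\nabla\eta(u_h)\big)=R_K,\tag{15}
$$
*where $|R_K|\lesssim\delta\,(b_K+J_K)$.*

*Proof.* Write $v,\psi,f$ for the corresponding functions of $u_h$, and let $g=\Pi v-v$. Test (3) with $1_K\Pi v$. Using (2) and $f^*\cdot v=q^*+\frac12\Theta+\psi_\nu$, we obtain (15) with
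$$
R_K=E_K(\psi)+Q_K(f\cdot\nabla g)-Q_{\partial K}(f^*\cdot g).
$$
Since $\Pi g=0$, the product rule gives
$$
\begin{aligned}
Q_K(f\cdot\nabla g)-Q_{\partial K}(f^*\cdot g)={}&E_K(f\cdot g)-Q_K\big((\nabla\cdot f-\Pi\nabla\cdot f)\cdot g\big)\\
&-Q_{\partial K}\big((f^*-f_\nu)\cdot g\big).
\end{aligned}\tag{16}
$$

Because $\lceil2m/N\rceil\ge3$, (12) bounds the scaled derivatives of order $2m$ of $\psi$ and $g$ by $C\delta^3a_K^{2m}$. For $k<2m$, (12) and (13) give
$$
h^{2m}\|\nabla^{2m-k}f\|_K\|\nabla^kg\|_K\lesssim\delta a_K^{2m-k}\,\delta^2a_K^{\max(k,m)}\lesssim\delta^3a_K^{2m}.
$$
Thus (5) yields $|E_K(\psi)|+|E_K(f\cdot g)|\lesssim\delta b_K$.

By (4), (12) and (13), the second term in (16) is $\lesssim h^{d-1}\delta^4a_K^{2m+1}\lesssim\delta b_K$. Since $|f^*-f_\nu|\lesssim|[u_h]|$, the third is $\lesssim\delta(b_KJ_K)^{1/2}$. ∎

### 5.2 Solutions of arbitrary amplitude

For the rest of Section 5, $\delta$ is a fixed constant which bounds the oscillations of both $u_h$ and $w_h$ at scale $\infty$. It depends on $\mathcal K$ and need not be small.

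**Lemma 4.** *If $u_h\in V_h$ has values in $\mathcal K$, then*
$$
b_K(u_h)\lesssim b_K(w_h),\qquad D_F(u_h)\lesssim D_F(w_h)+b_F(u_h).
$$
*Consequently, $B(u_h)+D(u_h)\lesssim D(w_h)$.*

*Proof.* Let $a=a_K(u_h)$ and $\tilde a=a_K(w_h)$. The inverse of $u\mapsto v(u)$ on $v(\mathcal K)$ extends to a smooth compactly supported map on $\mathbb R^n$. The chain rule for this map and (13) give
$$
a\lesssim\max_{1\le k\le N}\big(h^k\|\nabla^kv(u_h)\|_K\big)^{1/k}\lesssim\tilde a+a^{1+1/N}.
$$
Hence $a\lesssim\tilde a$ whenever $a$ is below a small constant $a_*$.

Suppose $a\ge a_*$, and let $\bar u,\bar w$ be the means on $K$. An inverse inequality gives $\|u_h-\bar u\|_{L^2(K)}\gtrsim h^{d/2}$. By convexity,
$$
\|u_h-\bar u\|^2_{L^2(K)}\lesssim Q_K\big((u_h-\bar u)\cdot(v(u_h)-v(\bar u))\big)=\int_K(u_h-\bar u)\cdot(w_h-\bar w).
$$
Thus $h\|\nabla w_h\|_K\gtrsim1$, and again $\tilde a\gtrsim1\gtrsim a$.

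All scaled derivatives of $v(u_h)$ are bounded. The same chain rule therefore gives
$$
h^k|[\nabla^ku_h]|\lesssim\sum_{i\le k}h^i|[\nabla^iv(u_h)]|.
$$
Replacing $v(u_h)$ by $w_h$ using (13), and applying (6), proves the second estimate. The last statement follows from Lemma 1 applied to $w_h$. ∎

**Theorem 1.** *Let Assumption 1 hold. For every $\mathcal K$ there is an $\alpha_0$, independent of $h$, with the following property. If $\alpha\ge\alpha_0$, then at every time at which the solution of (3) has values in $\mathcal K$,*
$$
\frac{d}{dt}S(u_h)+D(w_h)\le0 .
$$
*In particular, $\frac{d}{dt}S(u_h)+cD(u_h)\le0$.*

*Proof.* Sum (15) over all elements with $\eta=U$. The fluxes $q^*$ cancel. By Lemma 4 and $|\Theta|\lesssim|[u_h]|^2$,
$$
\frac{d}{dt}S(u_h)+\alpha D(w_h)\le C(B+J)\le C_*D(w_h).
$$
Take $\alpha_0=C_*+1$. ∎

**Remark 1.** The flux $f^*$ need not be entropy stable. Since the inequality is instantaneous, $\alpha$ may be chosen from the current range of $u_h$, in the same way as a global Lax–Friedrichs coefficient.

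### 5.3 On the accuracy of the penalized formulation

**Theorem 2.** *Fix $\alpha\ge\alpha_0$. Let $u$ be a smooth solution of (1) on $[0,T]$ with values in the interior of $\mathcal K$, and let $u_h(0)=\Pi u(0)$. As long as $u_h$ has values in $\mathcal K$,*
$$
\|u_h-u\|_{L^2}\le Ch^{N+1/2}.
$$
*If $2N+1>d$ and $h$ is small, this holds on all of $[0,T]$.*

*Proof.* Let $V=v(u)$ and $g=\Pi V-V$. Define the relative entropy
$$
H=\sum_KQ_K\big(U(u_h)-U(u)-V\cdot(u_h-u)\big).
$$
Up to $O(h^{2m})$, it is comparable to $\|u_h-u\|_{L^2}^2$. Since $V$ is continuous, testing (3) with $\Pi V$ gives
$$
\langle\partial_tu_h,V\rangle=\langle f(u_h),\nabla V\rangle+\mathcal E,
$$
where
$$
\mathcal E=\sum_K\Big(Q_K(f(u_h)\cdot\nabla g)-Q_{\partial K}(f^*\cdot g)\Big)-\alpha s(w_h,\Pi V).
$$

We have $\partial_tV=-\sum_if_i'(u)^T\partial_iV$. Also $\langle f(u),\nabla V\rangle=O(h^{2m-1})$, by (2) and (5). Therefore
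$$
H'=S'-\big\langle f(u_h)-f(u)-f'(u)(u_h-u),\nabla V\big\rangle-\mathcal E+O(h^{2m-1}).
$$
The second term on the right is $O(H)$.

To bound $\mathcal E$, use (16) with $h^k\|\nabla^kg\|_K\lesssim h^{\max(k,m)}$ and $D(\Pi V)\lesssim h^{2m-1}$. This gives
$$
|\mathcal E|\lesssim\sum_Kh^{d-1}\sum_{k=1}^{2m}a_K^{2m-k}h^k+h^{m-1/2}\big(J+D(w_h)\big)^{1/2}.
$$
Young's inequality and Lemma 4 yield $|\mathcal E|\le D(w_h)+Ch^{2m-1}$. Theorem 1 then gives $H'\lesssim H+h^{2N+1}$, and Gronwall's inequality proves the estimate.

Finally, $\|u_h-u\|_{L^\infty}\lesssim h^{N+1/2-d/2}$. If $2N+1>d$ and $h$ is small, this prevents $u_h$ from reaching $\partial\mathcal K$. ∎

### 5.4 On the quadrature condition

The formulations of [9] remain entropy stable for volume rules of degree $2N-1$. No fixed penalty achieves this for (3).

**Proposition 1.** *Let $d=n=1$ and $f=U=u^2/2$. Use a uniform mesh, the exact mass matrix and projection, and the $N$-point Gauss rule for the flux integral in (3). For every $\alpha$, there are arbitrarily small smooth data $u_0$ such that $u_h(0)=\Pi u_0$ gives $\frac{d}{dt}\int U(u_h)>0$ at $t=0$ for all small $h$.*

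*Proof.* Testing with $u_h$ gives
$$
\frac{d}{dt}\int U(u_h)=\frac16\sum_K\Big(Q_K-\int_K\Big)(u_h^3)'+O(D),\qquad D=O(h^{2N+1}).
$$
By the Gauss remainder formula, the sum is a nonzero multiple of $h^{2N}\int P$, up to $O(h^{2N+1})$. Here $P$ is the Leibniz expansion of $(u_0^3)^{(2N+1)}$ with every term containing a derivative of order above $N$ removed.

At most one factor of a term has such a derivative. Integration by parts therefore gives
$$
\int P=-3\sum_{k=0}^N(-1)^k\binom{2N+1}{k}\int u_0^2u_0^{(2N+1)}=-3(-1)^N\binom{2N}{N}\int u_0^2u_0^{(2N+1)}.
$$
For $u_0=\theta(\cos2\pi x+\sin4\pi x)$, the last integral equals $\frac12(-1)^N(2\pi)^{2N+1}(4^N-1)\theta^3$. Choosing the sign of $\theta$ completes the proof. ∎

## 6 Entropy stability of the unmodified formulation

We now take $\alpha=0$. The interface flux then dissipates only $J$. However, transport across a face converts a jump in $\partial_\nu^{k+1}u_h$ into a jump in $\partial_\nu^ku_h$. We use this to recover all of $D$.

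### 6.1 Dissipative fluxes and noncharacteristic faces

**Assumption 2.** *There is a $c_*>0$ such that $\Theta(a,b,\nu)\ge c_*|a-b|^2$ for all $\nu$ and all sufficiently close $a,b\in\mathcal K$.*

For a local or global Lax–Friedrichs flux with speed $\Lambda$,
$$
\Theta=\tfrac12\Lambda\,(v(a)-v(b))\cdot(a-b)+O(|a-b|^3).
$$
If $\Lambda$ has a positive lower bound, Assumption 2 thus holds for every strictly convex entropy.

Let $A_F=f_\nu'(\bar u_F)$. We call $u_h$ *$(\kappa,L)$-transversal* if any two face-adjacent elements are joined by a chain of at most $L$ elements, in which consecutive elements share a face with $|\det A_F|\ge\kappa$. Individual faces may be characteristic.

For the Euler equations with velocity $\mathbf v$ and sound speed $c_s$,
$$
\det f_\nu'=(\mathbf v\cdot\nu)^d\big((\mathbf v\cdot\nu)^2-c_s^2\big).
$$
On meshes with finitely many face normals, transversality holds near almost every constant state.

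It also holds for two-dimensional, uniformly subsonic flows with speed bounded below and small local oscillation, provided no two edges at a vertex are nearly collinear. At most one edge at each vertex is then nearly parallel to the flow, and the chain can pass around the vertex.

### 6.2 A modified entropy

Let $0\le\chi\le1$ be smooth, with $\chi(t)=1$ for $|t|\ge\kappa$ and $\chi(t)=0$ for $|t|\le\kappa/2$. Set
$$
\chi_F=\chi(\det A_F),\qquad\Gamma_F=\chi_FA_F^{-1},\qquad j_k=h^k[\partial_\nu^ku_h],
$$
with $\Gamma_F=0$ where $\chi_F=0$. The matrix $\Gamma_F$ is a smooth function of $\bar u_F$. For $0<\varepsilon<1$, let $\varepsilon_k=\varepsilon^{2-2^{-k}}$ for $k\ge-1$, and define
$$
\Phi_F=h\sum_{k=0}^{N-1}\varepsilon_k\int_F(\Gamma_Fj_k)\cdot j_{k+1},\qquad\Phi=\sum_F\Phi_F.
$$

From now on, constants may depend on $\kappa$ and $L$. For every smooth $g$,
$$
\sum_F|\Phi_F|\lesssim\varepsilon hD\lesssim\varepsilon\big(\|u_h-g\|_{L^2}^2+h^{2m}\|\nabla^mg\|_\infty^2\big).\tag{17}
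$$
Thus $S+\Phi$ is a small local perturbation of $S$. For projections of smooth functions, the two differ by $O(h^{2N+2})$.

**Lemma 5.** *Let $\alpha=0$, let $u_h$ be as in Lemma 3, and put $\beta=\varepsilon^{2^{-N-1}}$. For small $\varepsilon$, with $C$ independent of $\varepsilon$,*
$$
\frac{d}{dt}\Phi_F\le-\tfrac12\varepsilon^2\chi_FD_F+C\beta\,(J_{K^-}+J_{K^+})+C\delta\,(D_F+b_F).
$$

*Proof.* Replace $f(u_h)$ by $\Pi f(u_h)$ in the volume term of (3), and integrate by parts. By (13),
$$
\partial_tu_h=-\nabla\cdot\Pi f(u_h)+r,\qquad h\|r\|_K\lesssim\delta^2a_K^m+\|[u_h]\|_{L^\infty(\partial K)}.\tag{18}
$$
In particular $h|\partial_tu_h|\lesssim\delta$, so $h|\partial_t\Gamma_F|\lesssim\delta$.

Let
$$
x_k=\|j_k\|_{L^2(F)},\qquad E^2=J_{K^-}+J_{K^+}+\delta^2(D_F+b_F).
$$
Then $x_0\le E$ and $x_{N+1}=0$. Apply $h^{k+1}\partial_\nu^k$ to (18), take the jump, and use (14). The normal part of the divergence gives $A_Fj_{k+1}$. The tangential part is bounded by $Cx_k$, by an inverse inequality on $F$. Hence
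$$
h\,\partial_tj_k=-A_Fj_{k+1}+r_k,\qquad\|r_k\|_{L^2(F)}\lesssim x_k+E .
$$
Since $\Gamma_FA_F=\chi_FI$ and $|\Gamma_F|\lesssim\chi_F$,
$$
\frac{d}{dt}\Phi_F\le\chi_F\sum_{k=0}^{N-1}\varepsilon_k\Big(-x_{k+1}^2+Cx_k(x_{k+1}+x_{k+2})+CE(x_k+x_{k+1})\Big)+C\delta D_F .
$$

For $0\le k\le N-1$, the weights satisfy
$$
\varepsilon_k\le\beta^2\varepsilon_{k-1}\le\beta^2,\qquad \varepsilon_k^2\le\beta^2\varepsilon_{k-1}\varepsilon_{k+1}.
$$
Set $y_k=\varepsilon_{k-1}^{1/2}x_k$, so that $y_0=x_0\le E$. The sum above is at most
$$
-\sum_{k=1}^Ny_k^2+C\beta\Big(\sum_{k=1}^Ny_k^2+E^2\Big).
$$
Choose $\varepsilon$ so that $C\beta\le\frac12$. Since $\sum_{k\ge1}y_k^2\ge\varepsilon^2(D_F-x_0^2)$ and $\varepsilon^2\le\beta$, the result follows. ∎

**Theorem 3.** *Let Assumptions 1 and 2 hold, let $\alpha=0$, and fix $\kappa,L$. There are $\varepsilon,\delta_0,c,C>0$, independent of $h$ and $\ell$, with the following property. Whenever the solution of (3) has values in $\mathcal K$, is $(\kappa,L)$-transversal, and has oscillation at most $\delta\le\delta_0$ at scale $\ell$,*
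$$
\frac{d}{dt}(S+\Phi)+c\,D(u_h)\le C\delta^3h^{2N+1}\ell^{-2N-2}.
$$
*In particular, if the oscillation over $\Omega$ is at most $\delta_0$, then $\frac{d}{dt}(S+\Phi)+cD(u_h)\le0$.*

*Proof.* Summing (15) gives
$$
S'+c_*J\le C\delta(B+J).
$$
Telescoping along the transversal chains and using (6) gives $D\lesssim\sum_F\chi_FD_F$, since each face is used by a bounded number of chains. Adding Lemma 5, we obtain
$$
\frac{d}{dt}(S+\Phi)+(c_*-C\beta)J+c\,\varepsilon^2D\le C\delta(B+D)\le C\delta(D+\varrho),
$$
where the last step is Lemma 1. First fix $\varepsilon$ so that $C\beta\le c_*$. Then fix $\delta_0$ so that Assumption 2 applies and $C\delta_0\le c\varepsilon^2/2$. ∎

For fixed $\ell$, the theorem covers weak shocks on a background of large variation, with an entropy defect $O(h^{2N+1})$.

**Remark 2.** Let a constant state $\bar u$ in the interior of $\mathcal K$ be $(2\kappa,L)$-transversal. For small $\varepsilon$, (17) shows that $S+\Phi$, minus a conserved affine functional, is comparable to $\|u_h-\bar u\|_{L^2}^2$. By Theorem 3 and an inverse inequality, data with $\|u_h(0)-\bar u\|_{L^2}\le ch^{d/2}$ give global solutions satisfying
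$$
\|u_h(t)-\bar u\|_{L^2}\le C\|u_h(0)-\bar u\|_{L^2}.
$$

### 6.3 Loss of stability without transversality

Transversality cannot simply be omitted. Take $d=n=N=1$ and $f=u^4$. Use the two-point Gauss rule, a Lax–Friedrichs flux with constant positive speed, and a uniform mesh whose number of cells is divisible by three.

The odd $3h$-periodic functions form an invariant subspace. On it, the linearization at $0$ is symmetric and negative semidefinite. Its kernel is spanned by the continuous function $\zeta$ with repeating nodal values $0,1,-1$, a pattern familiar from [24].

On the center manifold, $u_h=a\zeta+O(a^4)$, with a correction orthogonal to $\zeta$. The Gauss means of $\zeta^4$ on the three cells are $\frac7{36},\frac19,\frac7{36}$. Testing (3) with $\zeta$ therefore gives
$$
h\,a'=\tfrac16a^4+O(a^7).
$$
The zero state is unstable. Hence no functional comparable to $\|u_h\|_{L^2}^2$ can be nonincreasing near it.

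## 7 Fully discrete entropy stability

We treat both formulations at once. Let $u^n\in V_h$ have values in a fixed compact subset of the interior of $\mathcal K$.

- In the *penalized case*, $\alpha\ge\alpha_0$ is fixed, and we set $\Phi=\varrho=0$.
- In the *unmodified case*, $\alpha=0$ and Assumption 2 holds. The state $u^n$ is $(2\kappa,L)$-transversal and has oscillation at most $\delta/2$ at scale $\ell$, where $\delta\le\delta_0$.

**Theorem 4.** *Let Assumption 1 hold, and let $f^*$ be smooth in its states, uniformly in $\nu$. Let $u^{n+1}$ be obtained from $u^n$ by one step of size $\tau$ of an explicit Runge–Kutta method of order at least $2N+1$. There is a $\lambda_0>0$, independent of $h$, such that in either case $\tau\le\lambda_0h$ implies*
$$
(S+\Phi)(u^{n+1})+c\,\tau D(u^n)\le(S+\Phi)(u^n)+C\tau\varrho .
$$

For $N=1$, this includes the unlimited third order Runge–Kutta DG method with a constant-speed Lax–Friedrichs flux.

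The proof bounds the time discretization error by the dissipation. For $y\in V_h$ with values in $\mathcal K$, let $\mu_K$ be the largest of the numbers
$$
\big(h^k\|\nabla^ky\|_{K'}\big)^{1/k}\quad(1\le k\le N),\qquad\big(h^{1-d}D_F(y)\big)^{1/(2m)},
$$
over elements $K'$ and faces $F$ within distance $Ch$ of $K$. This radius is enlarged finitely many times below. We have $\mu_K\lesssim1$, and Lemma 1 gives
$$
M(y):=\sum_Kh^{d-1}\mu_K^{2m}\lesssim B(y)+D(y)\lesssim D(y)+\varrho.\tag{19}
$$

A piecewise smooth field $Z$ has *weight $j$* if, for every $i\ge0$,
$$
h^i\|\nabla^iZ\|_K\lesssim\mu_K^{\min(i+j,m)},\qquad h^i\|[\nabla^iZ]\|_{L^\infty(\partial K)}\lesssim\mu_K^m .
$$
The field $y$ has weight $0$. So does any smooth function of a $\mathcal K$-valued field of weight $0$. Weights add under products, and $h\nabla$ raises the weight by one. By (4), $\Pi$ preserves weights.

A field $X\in V_h$ has *order $k$* if it has weight $k$ and
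$$
|\langle Z,X\rangle|\lesssim\sum_Kh^d\mu_K^{\min(j+k,2m)}\quad\text{for every }Z\text{ of weight }j\le m.\tag{20}
$$
For $k\le m$, (20) follows from the pointwise bounds. For $k>m$, it expresses that derivatives can be moved from $X$ to $Z$. Write (3) as $\partial_tu_h=\mathcal R(u_h)$.

**Lemma 6.** *Let $Y_0\in V_h$ have weight $0$ and values in $\mathcal K$. Let $Y_1,\dots,Y_p$, with $p\ge0$, have orders $k_1\ge\dots\ge k_p\ge1$. Then*
$$
X=h\,\mathcal R^{(p)}(Y_0)(Y_1,\dots,Y_p)
$$
*has order $k=1+\sum_ik_i$.*

*Proof.* Differentiating (3) gives
$$
\langle X,z\rangle=\langle G,h\nabla z\rangle-h\sum_KQ_{\partial K}(G^*\cdot z)-\alpha h\,s(W,z).\tag{21}
$$
Here $G$, $G^*$ and $W$ are the corresponding derivatives of $f$, $f^*$ and $\Pi v$. The fields $G$ and $W$ have weight $k-1$.

By consistency, $G^*=G\cdot\nu$ wherever all the $Y_i$ are continuous. Thus $|G^*-G\cdot\nu|\lesssim\mu_K^m$. Integrating by parts as in (18) gives $X=-h\nabla\cdot\Pi G+O(\mu_K^m)$ with a polynomial remainder. Hence $X$ has weight $k$.

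It remains to prove (20) for $k>m$. In this case $|G|+|G^*|\lesssim\mu_K^m$. Take $z=\Pi Z$ in (21). By conservation, the surface term involves only $[z]$. The last two terms of (21) are therefore $\lesssim\sum_Kh^d\mu_K^{2m}$.

If $k_1\le m$, multiplying the pointwise bounds of the factors gives
$$
|G\cdot h\nabla z|\lesssim\mu_K^{k-1+\min(j+1,m)}\lesssim\mu_K^{\min(j+k,2m)}.
$$
If $k_1>m$, write $G\cdot h\nabla z=Z'\cdot Y_1$, where $Z'$ has weight $j+k-k_1$. Applying (20) to $Y_1$, with this weight capped at $m$, gives the required bound. ∎

*Proof of Theorem 4.* Let $\lambda=\tau/h$. For $0\le t\le\tau$, let $y(t)$ be the solution of (3) starting from $u^n$. Let $Y(t)$ be the result of one Runge–Kutta step of size $t$.

Since $h|\mathcal R|\lesssim1$, both curves and all stages remain in $\mathcal K$ for small $\lambda$. In the unmodified case, (18) also shows that $y(t)$ remains $(\kappa,L)$-transversal, with oscillation at most $\delta$. Thus Theorem 1 or Theorem 3 applies to $y$.

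By the chain rule, Lemma 6 and induction on $k$, the field $h^k\partial_t^ky(t)$ has order $k$, with $\mu_K$ computed from $y(t)$. The stages satisfy
$$
Y^i(t)=u^n+\frac th\sum_{j<i}a_{ij}\,h\mathcal R(Y^j(t)),
$$
and $Y(t)$ has the same form. Induction on the stage shows that $Y(t)$ has weight $0$ and that $h^k\partial_t^kY(t)$ has order $k$, with $\mu_K$ computed from $u^n$.

Along either curve, $h^{2m}\frac{d^{2m}}{dt^{2m}}S$ is a sum of terms $\sum_KQ_K(U^{(p)}(X_1,\dots,X_p))$, where the orders of the $X_i$ add up to $2m$. If no order exceeds $m$, we use pointwise bounds. Otherwise, we apply (20) to the factor of largest order. The functionals $D$ and $\Phi$ are quadratic in the jumps, with smooth coefficients. We conclude that
$$
h^{2m}\Big|\frac{d^{2m}S}{dt^{2m}}\Big|+h^2\Big|\frac{d^2\Phi}{dt^2}\Big|\lesssim hM,\qquad h\Big|\frac{dD}{dt}\Big|\lesssim M .
$$

By (19) and Gronwall's inequality, $D(y(t))+\varrho\approx D(u^n)+\varrho$. Hence Theorem 1 or Theorem 3 gives
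$$
(S+\Phi)(y(\tau))+c\,\tau D(u^n)\le(S+\Phi)(u^n)+C\tau\varrho .
$$
The curves $y$ and $Y$ agree to order $2m-1$ at $t=0$. Taylor's theorem therefore gives
$$
\big|(S+\Phi)(Y(\tau))-(S+\Phi)(y(\tau))\big|\lesssim(\lambda^{2m}+\lambda^2)\,h\,(D(u^n)+\varrho)\lesssim\lambda\tau\,(D(u^n)+\varrho).
$$
For small $\lambda$, the term containing $D(u^n)$ is absorbed by the dissipation. ∎

## 8 Convergence under mesh refinement

Passing to the limit requires control of oscillations inside elements, as well as across faces; see [25] for the setting of dissipative solutions. The bound on $B$ provides this control.

**Theorem 5.** *Let $u_h$ solve (3) on $[0,T]$ with values in $\mathcal K$, on meshes satisfying Assumption 1 with $h\to0$. Suppose $u_h(0)\to u_0$ in $L^2$. Assume either that $\alpha\ge\alpha_0$ is fixed, or that the hypotheses of Theorem 3 hold with $\delta=\delta_0$ and $\ell=\sqrt h$. Then the following hold along a subsequence.*

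1. *The Young measure generated by $u_h$ is an entropy measure-valued solution. That is, with bars denoting weak limits,*
$$
\int_0^T\!\!\int_\Omega\big(\overline\eta\,\partial_t\varphi+\overline q\cdot\nabla\varphi\big)+\int_\Omega\eta(u_0)\varphi(0)\ge0
$$
*for all $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$, for $\eta=U$ and for $\eta=\pm u_i$.*
2. *Suppose $n=1$, and that $\{\xi\in\mathcal K:k_0+k\cdot f'(\xi)=0\}$ has measure zero for every $(k_0,k)\ne0$. Then $u_h$ converges in $L^2$ to a weak solution which satisfies the entropy inequality for $U$.*

*Proof.* We use Lemma 1 with $\ell=\sqrt h$ in both cases, so that $\varrho=O(h^N)$. Theorems 1 and 3 give $\int_0^T(B+D)\,dt\lesssim1$. In the penalized case, they also give $\int_0^TD(w_h)\,dt\lesssim1$. The oscillation of $u_h$ on $K$ is $\lesssim a_K$, and Hölder's inequality yields
$$
\omega^2:=\int_0^T\Big(\sum_Kh^da_K^2+hJ\Big)dt\lesssim h^{1/m}.
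$$

Let $\varphi_K$ and $\varphi_F$ denote means of $\varphi$. They satisfy
$$
|\varphi_K-\varphi_F|\lesssim h^{1-d/2}\|\nabla\varphi\|_{L^2(K)},\qquad\sum_{F\subset\partial K}(\varphi_F-\varphi_K)|F|\,\nu=\int_K\nabla\varphi .
$$
By conservation,
$$
\sum_K\varphi_KQ_{\partial K}(q^*)=\sum_K\sum_{F\subset\partial K}(\varphi_K-\varphi_F)Q_F(q^*).
$$
Replacing $u_h$ by its mean on each element, we obtain for every entropy pair
$$
\begin{aligned}
&\int_0^T\!\!\int_\Omega\big(\eta(u_h)\partial_t\varphi+q(u_h)\cdot\nabla\varphi\big)+\sum_K\varphi_K(0)Q_K(\eta(u_h(0)))\\
&\qquad=-\int_0^T\sum_K\varphi_K\Big(\frac{d}{dt}Q_K(\eta(u_h))+Q_{\partial K}(q^*)\Big)dt+O\big(\omega\|\varphi\|_{H^1}\big).
\end{aligned}\tag{22}
$$
Similarly, for $z=\Pi\nabla\eta(u_h)$ in the penalized case,
$$
\int_0^T\sum_K\varphi_K\,s(w_h,1_Kz)\,dt=\int_0^T\sum_F\varphi_F\,s_F(w_h,z)\,dt+O\big(\sqrt h\,\|\varphi\|_{H^1}\big).\tag{23}
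$$

For $\eta=\pm u_i$, the quantities $\Theta$, $R_K$ and $s_F(w_h,z)$ vanish. The first claim then follows from (15), (22) and (23).

For $\eta=U$, every inequality summed in the proofs of Theorems 1 and 3 is local, except (7), whose weighted form is (8). We sum them again with weight $\varphi$. Each rearrangement moves the weight by $O(\ell)$, which costs $O(\ell)$ after integration in time.

The terms containing $\Phi_F$ tend to zero after integration by parts in time. Indeed, $\int_0^T hD\,dt\to0$, and (17) gives $hD(u_h(0))\to0$ when $u_0$ is approximated by smooth functions. The right side of (22) is thus at least $-o(1)$, which proves the first claim.

Now let $n=1$, and set $T_h(\eta)=\partial_t\eta(u_h)+\nabla\cdot q(u_h)$. By (14), $D(\Pi\eta'(u_h))\lesssim B+D$. Hence (15), (22) and (23) express $T_h(\eta)$ as a bounded sequence of measures plus a sequence tending to zero in $H^{-1}$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma [26], these properties imply that $T_h(\eta)$ is precompact in $H^{-1}_{\rm loc}$.

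Let $g_h(t,x,\xi)$ be the indicator function of $\{\min\mathcal K<\xi<u_h\}$. Then
$$
\int\eta'(\xi)\,\big(\partial_t+f'(\xi)\cdot\nabla\big)g_h\,d\xi=T_h(\eta),\qquad\|T_h(\eta)\|_{H^{-1}}\lesssim\|\eta'\|_\infty .
$$
Expanding in a Fourier series in $\xi$ shows that $(\partial_t+f'(\xi)\cdot\nabla)g_h$ is precompact in $H^{-2}_\xi(H^{-1}_{\rm loc})$.

For $g_h$ bounded in $L^2$ with fixed compact support in $\xi$, the averaging lemma [27] states that this property and the nondegeneracy condition make $\int g_h\,d\xi$ precompact in $L^2_{\rm loc}$. This integral is $u_h-\min\mathcal K$. Since $u_h$ is bounded, the second claim follows. ∎

Theorem 5 does not assert that the scalar limit satisfies all of Kruzhkov's entropy inequalities.

## 9 Conclusions

With volume and surface quadratures of degrees $2N$ and $2N+1$, the total entropy residual of the standard DG method is bounded by the jumps of the solution and its derivatives. For small oscillations on transversal meshes, the usual interface flux dissipates these jumps, and the unmodified method has a decreasing modified entropy. For larger amplitudes, a linear penalty gives entropy stability and retains order $N+1/2$. Both properties persist under explicit time-stepping of order $2N+1$. At volume quadrature degree $2N-1$ the penalty no longer suffices, while the formulations of [9] remain entropy stable.

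The constants $\alpha_0$, $\delta_0$ and $\lambda_0$ are independent of $h$, but we have not computed them. Curved elements, physical boundaries, and the behavior of the unmodified method at strong shocks are not covered.

## References

1. B. Cockburn, S. Hou, C.-W. Shu. The Runge–Kutta local projection discontinuous Galerkin finite element method for conservation laws IV. *Math. Comp.* 54 (1990).
2. G.-S. Jiang, C.-W. Shu. On a cell entropy inequality for discontinuous Galerkin methods. *Math. Comp.* 62 (1994).
3. S. Hou, X.-D. Liu. Solutions of multi-dimensional hyperbolic systems of conservation laws by square entropy condition satisfying discontinuous Galerkin method. *J. Sci. Comput.* 31 (2007).
4. J. Luo, C.-W. Shu, Q. Zhang. A priori error estimates to smooth solutions of the third order Runge–Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws. *ESAIM: M2AN* 49 (2015).
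5. T. J. Barth. Numerical methods for gasdynamic systems on unstructured meshes. In *Lect. Notes Comput. Sci. Eng.* 5, Springer (1999).
6. T. C. Fisher, M. H. Carpenter. High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains. *J. Comput. Phys.* 252 (2013).
7. T. Chen, C.-W. Shu. Entropy stable high order discontinuous Galerkin methods with suitable quadrature rules for hyperbolic conservation laws. *J. Comput. Phys.* 345 (2017).
8. J. Chan. On discretely entropy conservative and entropy stable discontinuous Galerkin methods. *J. Comput. Phys.* 362 (2018).
9. J. Chan. Skew-symmetric entropy stable modal discontinuous Galerkin formulations. arXiv:1902.01828.
10. R. Abgrall. A general framework to construct schemes satisfying additional conservation relations. *J. Comput. Phys.* 372 (2018).
11. J. Chan. An artificial viscosity approach to high order entropy stable discontinuous Galerkin methods. arXiv:2501.16529.
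12. Y. Wei, C.-W. Shu. A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws. arXiv:2609.04687.
13. H. Ranocha, M. Sayyari, L. Dalcin, M. Parsani, D. I. Ketcheson. Relaxation Runge–Kutta methods: fully discrete explicit entropy-stable schemes for the compressible Euler and Navier–Stokes equations. *SIAM J. Sci. Comput.* 42 (2020).
14. Y. Liu, W. Guo, Y. Jiang, Z. Sun. A limiter-based approach to construct high-order fully-discrete entropy stable explicit DG schemes for hyperbolic conservation laws. arXiv:2603.27478.
15. Z. Sun. Fully discrete multi-entropy-stable compact Runge–Kutta discontinuous Galerkin methods for hyperbolic conservation laws. arXiv:2610.18837.
16. E. Tadmor. Burgers' equation with vanishing hyper-viscosity. *Commun. Math. Sci.* 2 (2004).
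17. A. Majda, S. Osher. Numerical viscosity and the entropy condition. *Comm. Pure Appl. Math.* 32 (1979).
18. J. Douglas, T. Dupont. Interior penalty procedures for elliptic and parabolic Galerkin methods. In *Lecture Notes in Phys.* 58, Springer (1976).
19. E. Burman. Ghost penalty. *C. R. Math.* 348 (2010).
20. C. Villani. Hypocoercivity. *Mem. Amer. Math. Soc.* 202 (2009).
21. K. Beauchard, E. Zuazua. Large time asymptotics for partially dissipative hyperbolic systems. *Arch. Ration. Mech. Anal.* 199 (2011).
22. Y. Xu, Q. Zhang, C.-W. Shu, H. Wang. The $L^2$-norm stability analysis of Runge–Kutta discontinuous Galerkin methods for linear hyperbolic equations. *SIAM J. Numer. Anal.* 57 (2019).
23. L. Nirenberg. On elliptic partial differential equations. *Ann. Scuola Norm. Sup. Pisa* 13 (1959).
24. B. Fornberg. On the instability of leap-frog and Crank–Nicolson approximations of a nonlinear partial differential equation. *Math. Comp.* 27 (1973).
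25. M. Lukáčová-Medvid'ová, P. Öffner. Convergence of discontinuous Galerkin schemes for the Euler equations via dissipative weak solutions. arXiv:2202.10043.
26. F. Murat. L'injection du cône positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$. *J. Math. Pures Appl.* 60 (1981).
27. B. Perthame, P. E. Souganidis. A limiting case for velocity averaging. *Ann. Sci. École Norm. Sup.* 31 (1998).
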